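\documentclass[reqno,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}

\title{Unique Range Sets with Six Points for\\ Non-Archimedean Meromorphic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set $S$ is a unique range set if every nonconstant meromorphic function $f$ is determined by the divisor $f^*S$. The smallest such sets previously known over $\CC_p$ have ten points. We show that six points suffice over every complete and algebraically closed non-Archimedean field of characteristic zero, and that unique range sets are dense among the sets of any size $n\geq 6$. As four points never suffice, the least possible size is five or six.
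\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero, complete for a nontrivial non-Archimedean absolute value. The main example is $k=\CC_p$. A meromorphic function on $k$ is a quotient of two everywhere convergent power series. A finite set $S\subset k$ is a \textbf{unique range set} for meromorphic functions if two nonconstant meromorphic functions $f,g$ must be equal whenever $f^{-1}(S)=g^{-1}(S)$, with preimages counted according to multiplicity. The notion goes back to Gross and Yang in complex analysis \cite{GY}, and the basic problem is to find how small such a set can be.

For non-Archimedean \emph{entire} functions the answer is three, by the work of Boutabaa, Escassut and Haddad \cite{BEH}; see also Cherry and Yang \cite{CY}. The meromorphic case has remained open. A set with at most four points is preserved by a nontrivial M\"obius transformation, so at least five points are needed. In the other direction, Hu and Yang constructed a unique range set with ten points in 1999 \cite{HY}, a counterpart of the eleven-point complex example of Frank and Reinders \cite{FR}. We know of no smaller example in the literature; the books \cite{Es,HYbook} give an account of the subject. Our main result determines the minimum to within one.

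\begin{thmA}[Six Points Suffice]
Let $n\geq 6$. The points $(a_1,\dots,a_n)\in k^n$ for which $\{a_1,\dots,a_n\}$ is an $n$-point unique range set for meromorphic functions are dense in $k^n$. In particular, the least cardinality of a unique range set for meromorphic functions on $k$ is $5$ or $6$.
\end{thmA}

We do not decide whether five points suffice. Also, our sets are not explicit: they are obtained as limits of nested polydisks.

Theorem~A follows from a statement about a functional equation. For $a=(a_1,\dots,a_n)$, write
\[
  \Pi(T)=(T-a_1)\cdots(T-a_n).
\]

\begin{thmB}[Rigidity of the Functional Equation]
Let $n\geq6$. There is a dense set of points $a\in k^n$, with distinct coordinates, that have the following property. If $f,g,\psi$ are meromorphic on $k$, if $f$ is nonconstant, and if
\begin{equation}\label{Eq: Main}
  \Pi(f)=\psi^n\,\Pi(g),
\end{equation}
then $f=g$.
\end{thmB}

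A solution of \eqref{Eq: Main} is an entire curve $(1:f:\psi:\psi g)$ on the smooth surface
\[
  Y_a:\quad \prod_i(x_1-a_ix_0)=\prod_i(y_1-a_iy_0)
\]
in $\PP^3$. Thus Theorem~B is a hyperbolicity statement for these surfaces of general type.

The ten-point example rests on the Second Main Theorem and on a polynomial $\Pi$ with very few distinct critical points. We use instead the variational method of Clemens, Ein, Xu and Voisin \cite{Cl,Ein,Xu,Vo}. An algebraic curve on a very general member of a family moves with the parameters, and its first derivative restricts its genus. It is not clear why an \emph{entire} curve should move. It can be replaced by a polynomial approximation whose coefficients are algebraic functions of $a$, but in positive residue characteristic wild ramification can make the derivative of an algebraic function as large as its degree. For a curve of height $N$, elimination theory only gives a bound for this degree that is at least exponential in $N$, and such a loss is fatal.

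We get around this in two steps. First, by a theorem of Green and Griffiths, $g$ satisfies an algebraic differential equation as a function of $f$. The curve is therefore very close to an algebraic curve whose coefficients are polynomials in a \emph{bounded} number of parameters. Second, for a bounded number of parameters we construct a tangent vector along which every polynomial of degree $D$ has logarithmic derivative at most a power of $D$. Differentiating the algebraic curve along this vector produces local approximations to the desired variation, and we glue them on the tree of disks.

Section~\ref{Sec: Generic} constructs the tangent vectors. Section~\ref{Sec: Estimates} contains the variational estimate on $Y_a$ and the gluing lemma. In Section~\ref{Sec: Models} we combine these to show that an approximate solution of \eqref{Eq: Main} over a generic parameter can be replaced by a much smaller one. The theorems are deduced in Section~\ref{Sec: Proofs}, and Section~\ref{Sec: Examples} gives two examples.

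\section{Differentiation at a Generic Point}
\label{Sec: Generic}

\noindent\textbf{Convention 1.} We replace the absolute value by a power of itself so that $2\in|k^\times|$, and so that $|p|=1/2$ if the residue characteristic $p$ is positive. Then $|e|\geq 1/e$ and $|e!|\geq2^{-e}$ for all positive integers $e$. Logarithms are to base $2$, and vectors carry the maximum norm.

\medskip
\noindent\textbf{Convention 2.} The letter $\Omega$ denotes a complete and algebraically closed valued extension of $k$ with $|\Omega^\times|=\RR_{>0}$. A \textbf{polydisk} of radius $\varrho=|\pi|\leq 1$ is a set $\BB=\{a:\|a-b\|\leq|\pi|\}$ with $b\in k^n$ and $\pi\in k^\times$. A point $a$ of $\BB$ in an extension of $k$ is \textbf{generic} for $\BB$ if the residues of the $(a_i-b_i)/\pi$ are algebraically independent over the residue field of $k$. Every polydisk has a generic point in a suitable $\Omega$.

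\subsection{Algebraic Functions of a Generic Point}

\begin{lem}\label{Lem: Transfer}
Suppose a first order formula in the language of valued fields, with parameters in $k$, holds at a generic point of $\BB$ in an algebraically closed valued extension. Then it holds in $k$ at every point of $\BB$ whose residue class lies outside a certain hypersurface. The same is true with $\Omega$ in place of $k$.
\end{lem}

\begin{proof}
Algebraically closed nontrivially valued fields admit elimination of quantifiers \cite{Rob,We}. So the formula is equivalent to a Boolean combination of conditions $|Q_1(a)|\leq|Q_2(a)|$. Each of the finitely many polynomials involved attains its Gauss norm on $\BB$ at the generic point, and also at every point where its normalized reduction does not vanish.
\end{proof}

The next lemma bounds the effect of wild ramification. It is a form of the known bound for the different of a morphism of Berkovich curves; see \cite{CTT}. The proof compares the Newton polygons of a series and its derivative, as in the non-Archimedean Rolle theorem \cite{Robert,Fa}.

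\begin{lem}\label{Lem: Wild}
Let $a\in\Omega^n$ be generic for a polydisk of radius $\varrho$. If $\alpha\in\Omega$ is algebraic of degree at most $D$ over $k(a)$ and $|\alpha|\leq1$, then $|\partial\alpha/\partial a_i|\leq D/\varrho$.
\end{lem}

\begin{proof}
Put $t=(a_i-b_i)/\pi$, and let $k_0\subset\Omega$ be the completed algebraic closure of $k(a_j:j\neq i)$. Then $k_0(t,\alpha)$ is the function field of a smooth projective curve on which $t$ has degree at most $D$. The absolute value of $\Omega$ defines a type~II point $\zeta$ of this curve, lying over the Gauss point of the $t$-line. The complement of $\zeta$ has infinitely many components that are open disks \cite{BPR}. Choose one that contains no pole of $t$ or $\alpha$, and identify it with $\{|s|<1\}$. For any rational function $u$, the value $|u(\zeta)|$ is the limit of the Gauss norms $|u|_\rho$ as $\rho\to1$.

Let $e$ be the number of zeros of $t-t(0)=\sum_{j\ge1} t_js^j$ in the disk, so $1\leq e\leq D$. For $\rho$ near $1$ we have $|t-t(0)|_\rho=|t_e|\rho^e$, and hence $|t_e|=1$. Therefore $|dt/ds|_\rho\geq|e|\rho^{e-1}$, while $|d\alpha/ds|_\rho\leq1$. In the limit, $|d\alpha/dt|\leq1/|e|\leq D$.
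\end{proof}

\begin{lem}\label{Lem: Point}
Let $a\in\Omega^n$, and let $Z\subset\mathbb{A}^s$ be defined over $k(a)$ by equations of degree at most $D$. If $Z(\Omega)$ has a point of norm at most $1$, then it has such a point that is algebraic of degree at most $D^s$ over $k(a)$.
\end{lem}

\begin{proof}
Replace $Z$ by a $k(a)$-irreducible component through the given point. Its degree is at most $D^s$ by B\'ezout's inequality. If $\dim Z=0$, we are finished.

Otherwise take an irreducible curve in $Z_\Omega$ through the point. Its analytification is connected and unbounded, so the closed subset where all coordinates have absolute value at most $1$ has a boundary point. Some coordinate $U_j$ maps this boundary point to the Gauss point. By Lemma~\ref{Lem: Transfer} over $\Omega$, the values of $U_j$ on the points of $Z(\Omega)$ of norm at most $1$ fill all but finitely many residue classes. In particular they include some $\gamma\in k$. Intersect $Z$ with the hyperplane $U_j=\gamma$. This lowers the dimension without raising the degree, and we conclude by induction.
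\end{proof}

\subsection{Bounded Tangent Vectors}

We need an elementary statement of Helly type; compare \cite{CM}.

\begin{lem}\label{Lem: Helly}
Let $\LL$ be a set of affine functions on $\Omega^s$ whose linear parts are bounded. Suppose that every constant function of the form $\sum_{j=0}^s c_j\ell_j$, with $\ell_j\in\LL$ and $|c_j|\leq1$, has absolute value at most $M$. Then there is a point of $\Omega^s$ at which $|\ell|\leq2M$ for all $\ell\in\LL$.
\end{lem}

\begin{proof}
Choose $\ell_1,\dots,\ell_{s'}\in\LL$ whose linear parts form a basis for the span of all the linear parts, with determinant at least half the supremum over such choices. By Cramer's rule, for each $\ell\in\LL$ there are $c_j$ with $|c_j|\leq2$ such that $\ell-\sum c_j\ell_j$ is constant. This constant has absolute value at most $2M$. So any common zero of the $\ell_j$ will do.
\end{proof}

Write $\mathbf e_1,\dots,\mathbf e_n$ for the standard basis of $\Omega^n$. In the following proposition it is essential that the constant $M$ does not depend on $E$.

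\begin{prop}\label{Prop: Vectors}
For each $m\geq1$ there is a constant $C$ with the following property. Let $a\in\Omega^n$ be generic for a polydisk of radius $\varrho$. Let $\xi\in\Omega^m$, $D\geq2$, $E\geq1$ and $1\le i\le n$, and put $M=D^C/\varrho$. Then there exists $\dot\xi\in\Omega^m$ such that for every $(x,y)\in\Omega^2$ of norm at most $E$, there exists $(\dot x,\dot y)\in\Omega^2$ with
\[
  |\dot Q|\leq M\max\{|Q(a,\xi,x,y)|,\,1/E\}
\]
for all polynomials $Q$ over $k$ in $n+m+2$ variables that have degree at most $D$ and coefficients of absolute value at most $E$. Here $\dot Q$ is the derivative of $Q$ at $(a,\xi,x,y)$ in the direction $(\mathbf e_i,\dot\xi,\dot x,\dot y)$.
\end{prop}

\begin{proof}
We begin with a claim. Let $u\in\Omega^s$, and let $Q_1,\dots,Q_{s'}\in k[A,U]$ have degree at most $D$, where $A=(A_1,\dots,A_n)$ and $U=(U_1,\dots,U_s)$. Suppose that $|Q_l(a,u)|\leq1$, that $|c_l|\leq1$, and that $\sum_l c_l\,\partial_{U_j}Q_l(a,u)=0$ for every $j$. Then $\kappa=\sum_l c_l\,\partial_{A_i}Q_l(a,u)$ satisfies
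\begin{equation}\label{Eq: Sard}
  |\kappa|\leq(D+1)^{s+2s'+1}/\varrho .
\end{equation}
To see this, rescale $U$ by an element of $k$ so that $\|u\|\leq1$, and let $\gamma\in k$ satisfy $|\gamma|\leq|\kappa|$. Consider the system
\[
  q_l=Q_l(a,U),\qquad \sum_l c_l\,\partial_{U_j}Q_l(a,U)=0,\qquad \tau\sum_l c_l\,\partial_{A_i}Q_l(a,U)=\gamma
\]
in the unknowns $U_j,q_l,c_l,\tau$. It has a solution of norm at most $1$. By Lemma~\ref{Lem: Point} it has one of degree at most $(D+1)^{s+2s'+1}$ over $k(a)$. For that solution the chain rule gives $\gamma=\tau\sum_l c_l\,\partial q_l/\partial a_i$. Now \eqref{Eq: Sard} follows from Lemma~\ref{Lem: Wild}.

Say that $Q$ is \emph{small} at $(x,y)$ if it has degree at most $D$, its coefficients are bounded by $E^2$, and $|Q(a,\xi,x,y)|\leq1$. Each $\dot Q$ is an affine function of $(\dot\xi,\dot x,\dot y)$. Let $\LL$ consist of all the combinations $\sum_{l=0}^2c_l\dot Q_l$ that do not depend on $(\dot x,\dot y)$, where $|c_l|\leq1$ and the $Q_l$ are small at a common point of norm at most $E$. This is a set of affine functions of $\dot\xi$ with bounded linear parts.

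A combination of $m+1$ members of $\LL$ involves $m+1$ points $(x,y)$ and $3m+3$ polynomials. If it is constant and its coefficients are bounded by $1$, then \eqref{Eq: Sard} applies with $s=3m+2$ and $s'=3m+3$; call the resulting bound $M_0$. By Lemma~\ref{Lem: Helly} we may choose $\dot\xi$ so that every member of $\LL$ is bounded by $2M_0$.

Given $(x,y)$, a second application of Lemma~\ref{Lem: Helly} yields $(\dot x,\dot y)$ such that $|\dot Q|\leq4M_0$ for all $Q$ that are small at $(x,y)$. For a general $Q$ as in the statement, apply this to $\gamma Q$, where $\gamma\in k$ satisfies $1/2\leq|\gamma|\max\{|Q(a,\xi,x,y)|,1/E\}\leq1$.
\end{proof}

\section{Variation and Gluing}
\label{Sec: Estimates}

\noindent\textbf{Convention 3.} From now on $n\geq6$, and $a$ lies in a fixed polydisk $\BB_*$ on which each $|a_i-a_j|$, for $i\neq j$, is a nonzero constant. The constants implied by $\ll$ and $O(\cdot)$ may depend on $n$ and $\BB_*$.

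\subsection{The Variational Estimate}

For $X=(x_0,x_1,y_0,y_1)$, we write
\[
  F_i=x_1-a_ix_0,\quad G_i=y_1-a_iy_0,\quad F=\prod F_i,\quad G=\prod G_i,\quad
  x=\frac{x_1}{x_0},\quad y=\frac{y_1}{y_0},\quad w=\frac{y_0}{x_0}.
\]
Let $M\geq1$. A vector $(\dot a,\dot x,\dot y)\in\Omega^{n+2}$ is \textbf{$M$-bounded} at $(x,y)$ if $\|\dot a\|\leq M$, if
\[
  \left|\frac{\dot x-\dot a_j}{x-a_j}-\frac{\dot x-\dot a_l}{x-a_l}\right|\leq M\quad\text{for all }j,l,
\]
and if the same inequalities hold for $y$. For instance, let $v(T)=v_2T^2+v_1T+v_0$ have coefficients $O(1)$. Then
\begin{equation}\label{Eq: Mobius}
  \big(v(a_1),\dots,v(a_n),\,v(x),\,v(y)\big)\quad\text{is $O(1)$-bounded,}
\end{equation}
because the differences above are equal to $v_2(a_j-a_l)$.

\begin{lem}\label{Lem: Variation}
Let $X\in\Omega^4$ satisfy $F=G\neq0$ and $x_0y_0\neq0$. Let $X'$ be tangent to the cone $F=G$ at $X$, write $x',y'$ for the derivatives of $x,y$ along $X'$, and put $\sigma=\|X\wedge X'\|/\|X\|^2$. For each $i$, let $(\mathbf e_i,\dot x_i,\dot y_i)$ be $M$-bounded at $(x,y)$, and set
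\[
  A_i=\frac{(x-a_i)(y-a_i)\,w^3}{\Pi(x)}\,(\dot x_iy'-\dot y_ix').
\]
Then
\[
  |A_i|\ll M\sigma\qquad\text{and}\qquad |A_i-A_j|\ll M\sigma\,\frac{\max\{|G_i|,|F_j|\}}{\|X\|}.
\]
\end{lem}

\begin{proof}
Scale so that $\|X\|=1$. After subtracting a multiple of $X$ from $X'$, we may assume $\|X'\|\leq\sigma$. Put
\[
  \alpha=x_0\,dx_1-x_1\,dx_0,\qquad\beta=y_0\,dy_1-y_1\,dy_0,\qquad\omega=\alpha\wedge\beta,\qquad\nu=dF-dG .
\]
Euler's identity gives $dF\wedge\alpha=nF\,dx_0\wedge dx_1$, and similarly for $G$. So at the point $X$,
\begin{equation}\label{Eq: Euler}
  \nu\wedge\omega=nF\,\Xi,\qquad\text{where }\ \Xi=dx_0\wedge dx_1\wedge\beta+\alpha\wedge dy_0\wedge dy_1 .
\end{equation}
Since the discriminant of $\Pi$ is bounded below, $\|\nu\|\gg1$. Choose a vector $Z$ with $\nu(Z)=1$ and $\|Z\|\ll1$.

Fix $i$. Let $p_j=(\dot x_i-\delta_{ij})/(x-a_j)$, and let $\bar p$ be the average of the $p_j$, so that $|p_j-\bar p|\ll M$. Let $\dot X_i$ be the vector whose first two coordinates are $-\bar px_0$ and $x_0\dot x_i-\bar px_1$, and whose last two are defined in the same way from $y$. Then $\alpha(\dot X_i)=x_0^2\dot x_i$, and
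\[
  dF_j(\dot X_i)=(p_j-\bar p)F_j+\delta_{ij}x_0 .
\]
These formulas and their analogues for $y$ show that $\|\dot X_i\|\ll M$ and that
\[
  \nu(\dot X_i)=F\left(\frac{x_0}{F_i}-\frac{y_0}{G_i}\right)=F\,\frac{x_0y_1-x_1y_0}{F_iG_i}.
\]
Evaluating \eqref{Eq: Euler} on $(Z,\dot X_i,X')$, we obtain
\[
  A_i=x_0^{n-6}\,\frac{F_iG_i}{F}\,\omega(\dot X_i,X')
     =x_0^{n-6}\Big(nF_iG_i\,\Xi(Z,\dot X_i,X')+(x_0y_1-x_1y_0)\,\omega(Z,X')\Big).
\]
As $n\geq6$, we have $|x_0^{n-6}|\leq1$. The second term does not depend on $i$, and both estimates follow.
\end{proof}

\subsection{Gluing on the Tree of Disks}

For a closed disk $D\subset\Omega$ of radius $\rho_D>0$ and a rational function $u$, write $|u|_D$ for the Gauss norm. We abbreviate it to $|u|_r$ when $D=D(0,r)$. We use the following standard facts.
\begin{itemize}
\item $|u(z)|=|u|_D$ for $z$ outside finitely many residue classes of $D$, and $|u'|_D\leq|u|_D/\rho_D$.
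\item (Mittag-Leffler \cite[\S2.2]{FvdP}.) The sum of the principal parts of $u$ at its poles in a residue class of $D$ has norm at most $|u|_D$ on $D$.
\item If $u$ vanishes at infinity and all of its poles lie in $D$, then $|u|_{D'}\leq\rho_D|u|_D/|z-\gamma|_{D'}$ for every $\gamma\in D$ and every disk $D'$ that is not contained in a residue class of $D$ containing a pole.
\end{itemize}

\begin{lem}\label{Lem: Gluing}
Let $0<\eta<r$ and $\theta>0$, and let $\DD$ be the set of closed disks in $D(0,r)$ of radius at least $\eta$. Suppose $\DD$ is covered by finitely many sets $\UU_e$, each of which meets every segment $\{D(\gamma,\rho):\eta\leq\rho\leq r\}$ in a relatively open set. Let $u_e$ be rational functions such that
\begin{enumerate}
\item $\rho_D|u_e-u_{e'}|_D\leq\theta$ for all $D\in\UU_e\cap\UU_{e'}$; and
\item $\eta\,|u_e|_D\leq\theta$ for all $D\in\UU_e$ of radius $\eta$.
\end{enumerate}
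Then there is a rational function $\bar u$ with no pole in $D(0,r)$ such that $\rho_D|u_e-\bar u|_D\leq\theta$ for all $e$ and all $D\in\UU_e$.
\end{lem}

\begin{proof}
Write $P_Du$ for the sum of the principal parts of $u$ at its poles in $D$. Choose $e_0$ with $D(0,r)\in\UU_{e_0}$, and set $\bar u=u_{e_0}-P_{D(0,r)}u_{e_0}$.

Any given disk of $\DD$ belongs to a finite tree of disks with the following properties. The root is $D(0,r)$, and the leaves have radius $\eta$. Every pole of every $u_e$ in $D(0,r)$ lies in a leaf. The children of a disk lie in distinct residue classes of that disk. Finally, each parent and child belong to a common $\UU_e$; this can be arranged by subdividing, since segments are compact.

We first show that $\rho_D|P_Du_e|_D\leq\theta$ for every disk $D\in\UU_e$ of the tree, by induction from the leaves. At a leaf this follows from (2). Otherwise let $D'$ be a child of $D$, and suppose both lie in $\UU_{e'}$. The residue class containing $D'$ has no pole outside $D'$. We have $\rho_D|P_{D'}u_{e'}|_D\leq\rho_{D'}|P_{D'}u_{e'}|_{D'}\leq\theta$, and so $\rho_D|P_{D'}u_e|_D\leq\theta$ by (1) and Mittag-Leffler. Now sum over the children.

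We prove the assertion of the lemma by induction from the root, where it follows from the last paragraph and (1). Let $D,D',e'$ be as above, put $u=u_{e'}-\bar u$, and suppose $|u|_D\leq\theta/\rho_D$. The function $u-P_{D'}u$ has no pole in the residue class containing $D'$. Hence
\[
  |u-P_{D'}u|_{D'}\leq|u-P_{D'}u|_D\leq\theta/\rho_D .
\]
As $|P_{D'}u|_{D'}\leq\theta/\rho_{D'}$, we find $|u|_{D'}\leq\theta/\rho_{D'}$. By (1), the same bound holds for every index $e$ with $D'\in\UU_e$.
\end{proof}

\section{Approximate Solutions}
\label{Sec: Models}

\subsection{Jets and Models}

For each nonempty proper subset $I\subset\{1,\dots,n\}$, define
\[
  \lambda_I(x,y)=\prod_{i=1}^n\left(\frac{x-a_i}{y-a_i}\right)^{\mu_I(i)},\qquad
  \mu_I(i)=\begin{cases}n-\#I&\text{if }i\in I\\-\#I&\text{if }i\notin I.\end{cases}
\]
Suppose that $I,I'$ are disjoint and nonempty, and that their union is a proper subset. Then $\mu_I$ and $\mu_{I'}$ are linearly independent. So the functions $\sum\mu_I(i)/(T-a_i)$ and $\sum\mu_{I'}(i)/(T-a_i)$ are not proportional, and it follows that $d\lambda_I\wedge d\lambda_{I'}\neq0$.

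Regard the $a_i$ as indeterminates for a moment. Then $\QQ(a,x,y)$ is algebraic over $\QQ(a,\lambda_I,\lambda_{I'})$. Choose a nonzero $R_{I,I'}\in\QQ[a,\lambda_I,\lambda_{I'}]$ whose products with $x$, with $\Pi(x)/\Pi(y)$, and with $y^n\Pi(x)/\Pi(y)$ are integral over this ring. The integral equations specialize to any $a\in\BB_*$. They show that
\begin{equation}\label{Eq: Integral}
  |R_{I,I'}|\cdot\max\{1,|x|,|w|,|wy|\}\ll\max\{1,|\lambda_I|,|\lambda_{I'}|\}^{\kappa}
  \qquad\text{if }\ |w|^n=\left|\frac{\Pi(x)}{\Pi(y)}\right|,
\end{equation}
where $\kappa$ is a positive integer depending only on $n$.

\medskip
\noindent\textbf{Convention 4.} For the rest of this section we fix an integer $c\geq1$ and a derivation $V$ of $\ZZ[X_1,\dots,X_m]$, where $m\geq2$ and $VX_1=1$. Implied constants may also depend on $V$ and $c$. The letter $N$ denotes a sufficiently large number of the form $2^{2^s}$, and
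\[
  \Lambda=\Lambda(N)=2^{(\log N)^5},\qquad J=2^{(\log N)^2}.
\]
Note that $J$ exceeds any fixed power of $N$, and that $\Lambda(\sqrt N)=\Lambda^{1/32}$.

\medskip
A \textbf{jet} of order $\Lambda$ over $a$ consists of a point $\xi=(\xi_1,\dots,\xi_m)$ and polynomials $f,g,\psi$ in $z$ of degree less than $\Lambda$, with the following properties.
\begin{itemize}
\item[(J1)] The coordinates of $\xi$ and the coefficients of $f,g,\psi$ have absolute value at most $c$.
\item[(J2)] We have $f(0)=\xi_1$, and modulo $z^\Lambda$,
\[
  \Pi(f)\equiv\psi^n\Pi(g),\qquad g\equiv\sum_{l\geq0}(V^lX_2)(\xi)\,\frac{(f-\xi_1)^l}{l!}.
\]
\item[(J3)] At $z=0$, the functions $f'$, $f-g$, $f-a_i$ and $g-a_i$ have absolute value at least $1/c$.
\end{itemize}
The jet is \textbf{free} if it also satisfies:
\begin{itemize}
\item[(J4)] At $z=0$, all of the functions $\lambda_I(f,g)'$ and $R_{I,I'}(f,g)$ have absolute value at least $1/c$.
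\end{itemize}
A jet determines jets of lower order by truncation. Put $\Psi=(1,f,\psi,\psi g)$. A \textbf{model} of the jet of \textbf{size} $N$ and \textbf{radius} $r\geq1$ is a vector $\Phi=(x_0,x_1,y_0,y_1)$ of polynomials of degree less than $\Lambda$ such that
\begin{itemize}
\item $x_0(0)=1$ and $\|\Phi\|_r\leq2^N$; and
\item the coefficients of $\Phi-x_0\Psi$ in degrees less than $\Lambda$ have norm at most $2^{-\Lambda}$.
\end{itemize}
These definitions make sense over $k$ and over $\Omega$; the radius is always taken in the value group. The Wronskian $W=x_0x_1'-x_1x_0'$ of a model satisfies $|W(0)|\gg1$ and $|W|_r\leq4^N/r$. Hence
\begin{equation}\label{Eq: Radius}
  r\ll4^N .
\end{equation}

The following proposition is the heart of the paper.

\begin{prop}\label{Prop: Descent}
There exists $N_0=N_0(n,\BB_*,V,c)$ with the following property. Let $N\geq N_0$, and let $a\in\Omega^n$ be generic for a polydisk of radius $1/N$ contained in $\BB_*$. Suppose a jet over $a$ has a model of size $N$ and radius $r\geq2$. Then:
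\begin{enumerate}
\item $\log r<\lceil N/\sqrt{\log N}\,\rceil$.
\item If the jet is free, it has a model of size $\sqrt N$ and radius $r'=2^{-1/N}r$.
\end{enumerate}
\end{prop}

The proof takes up the rest of this section. We sort the poles of the model by depth, and observe that the very deep ones can be deleted. If few poles remain, then this proves (2). If many remain, then the variational estimate will give a contradiction.

Fix the jet and the model. From here on $x,y,w,F_i,G_i$ denote the rational functions of $z$ obtained from $\Phi$. Put $D_0=D(0,2^{-N^2})$, and call a quantity \textbf{tiny} if it is at most $2^{O(N)-N^2}$. The definition of a model gives
\begin{equation}\label{Eq: Close}
  \|\Phi-x_0\Psi\|_{1/2}\leq2^{O(N)-\Lambda}.
\end{equation}
So on $D_0$ the functions $x,y,w,x',y'$ differ by tiny amounts from the constants $f(0)$, $g(0)$, $\psi(0)$, $f'(0)$, $g'(0)$. By (J2) and (J3), we have $|\psi(0)|\gg1$.

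We will also use a consequence of Jensen's formula. Suppose a polynomial $q$ satisfies $|q(0)|\gg1$ and $|q|_r\leq2^{O(N)}$. Then its zeros $\gamma$ in $D(0,r)$ satisfy
\begin{equation}\label{Eq: Jensen}
  \sum\log(r/|\gamma|)=O(N).
\end{equation}
In particular, each has $|\gamma|\geq2^{-O(N)}$, and only $O(N^2)$ of them lie in $D(0,r')$.

\subsection{The Depth of a Pole}

Let $\mathcal Z$ be the finite set consisting of $0$ and the zeros of the nonzero coordinates of $\Phi$. The residue field is infinite. So there is a linear form on $\Omega^4$, with coefficients bounded by $1$, that preserves the norm of every Taylor coefficient of $\Phi$ at every point of $\mathcal Z$. Apply it to $\Phi$ to obtain a polynomial $\varphi$, and set
\[
  \mathbf u=\Phi/\varphi .
\]
Then $\mathbf u$ has no pole in $\mathcal Z$. We have $\|\mathbf u\|_D\geq1$ for all disks $D$, with equality if $D$ meets $\mathcal Z$.

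By a \emph{pole} we now mean a pole $\gamma$ of $\mathbf u$ in $D(0,r')$, counted with multiplicity. Let $\rho_\gamma$ be its distance to $\mathcal Z$, and let $\Delta_\gamma$ be the open disk about $\gamma$ of radius $\rho_\gamma$. Any two of these disks are equal or disjoint. If a disk $D\subset D(0,r')$ lies in no $\Delta_\gamma$, then $\|\mathbf u\|_D=1$. Indeed, either $D$ meets $\mathcal Z$, or it lies in a maximal open disk avoiding $\mathcal Z$ on which the nonzero coordinates of $\mathbf u$ have neither zeros nor poles. For such $D$, the principal part $\mathbf u_\gamma$ of $\mathbf u$ on $\Delta_\gamma$ satisfies
\begin{equation}\label{Eq: Principal}
  \|\mathbf u_\gamma\|_D\leq\frac{\rho_\gamma}{|z-\gamma|_D},\qquad
  \|\mathbf u_\gamma'\|_D\leq\frac{\rho_\gamma}{|z-\gamma|_D^2}.
\end{equation}
This follows from Mittag-Leffler, since $D(\gamma,\rho_\gamma)$ meets $\mathcal Z$.

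For $\ell>0$, define
\[
  q_\ell=\prod_{\rho_\gamma\geq2^{-\ell}}(1-z/\gamma),\qquad h(\ell)=\log|q_\ell|_{r'} .
\]
The function $h$ is nondecreasing, and $h(\ell)=O(N)$ by \eqref{Eq: Jensen}. Put $\ell_s=J^s\Lambda(\sqrt N)$.

\begin{lem}\label{Lem: Deletion}
If $h(\ell_1)\leq\sqrt N/2$, then the jet has a model of size $\sqrt N$ and radius $r'$.
\end{lem}

\begin{proof}
Subtract from $\mathbf u$ its principal parts on the disks $\Delta_\gamma$ with $\rho_\gamma<2^{-\ell_1}$, and multiply by $q_{\ell_1}$. The result has no pole in $D(0,r')$, and its norm there is at most $2^{\sqrt N/2}$. By \eqref{Eq: Close} and \eqref{Eq: Principal}, it differs from $(q_{\ell_1}x_0/\varphi)\Psi$ by at most $2^{O(N)-\ell_1}$ on $D_0$.

Normalize it so that its first coordinate takes the value $1$ at the origin. This requires a factor of size $|\varphi(0)|\ll1$. The resulting vector $\Phi^\flat$ satisfies
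\[
  \|\Phi^\flat\|_{r'}\leq2^{\sqrt N},\qquad\|\Phi^\flat-x_0^\flat\Psi\|_{D_0}\leq2^{O(N)-\ell_1}.
\]
In degrees less than $\Lambda(\sqrt N)$, the coefficients of $\Phi^\flat-x_0^\flat\Psi$ are therefore at most $2^{O(N)+(N^2-J)\Lambda(\sqrt N)}\leq2^{-\Lambda(\sqrt N)}$. A Taylor polynomial of $\Phi^\flat$ is the required model.
\end{proof}

Next we choose a range of depths that contains few poles. There is an $s\geq1$ with $s=O((\log N)^2)$ such that
\begin{equation}\label{Eq: Pigeonhole}
  h(\ell_{s+2})-h(\ell_s)\leq t,\qquad\text{where }\ t=\frac{\max\{h(\ell_s),\sqrt N/2\}}{\log N}.
\end{equation}
For if this fails for $s=1,3,5,\dots$, then $h$ reaches $\sqrt N/2$ within $\log N$ steps and grows by a factor $1+1/\log N$ at each further step, whereas $h=O(N)$. Fix such an $s$, and set
\[
  \ell=\ell_s,\qquad L=J\ell,\qquad\eta=2^{-L},\qquad d=J^2L,\qquad B=q_{\ell_{s+2}}/q_\ell .
\]
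Then $B$ is a polynomial with $B(0)=1$ and $|B|_{r'}\leq2^t$. Also $d\leq\Lambda^{1/16}$.

Let $\DD$ be the set of closed disks in $D(0,r')$ of radius at least $\eta$. It contains $D_0$. For $D\in\DD$, put $\sigma_D=\|\Phi\wedge\Phi'\|_D/\|\Phi\|_D^2$. We always have $\sigma_D\leq1/\rho_D$. The next lemma gives bounds that depend on $\ell$ and not on $\eta$.

\begin{lem}\label{Lem: Shallow}
For every $D\in\DD$, we have $|B|_D\,\sigma_D\leq2^{\ell+O(N)}$ and $\|q_\ell\mathbf u\|_D\geq2^{-\ell N^{O(1)}}$.
\end{lem}

\begin{proof}
We claim that
\[
  \sigma_D\leq\max\Big\{2^\ell,\ \max_{B(\gamma)=0}\frac1{|z-\gamma|_D}\Big\}.
\]
Suppose first that $D\subset\Delta_\gamma$. On $\Delta_\gamma$ the coordinates of $\Phi$ have constant absolute value, and dividing by the largest shows that $\sigma_D\leq1/\rho_\gamma$. Since $\rho_\gamma>\eta$, either $\rho_\gamma\geq2^{-\ell}$ or $B(\gamma)=0$. The claim follows in this case.

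If $D$ lies in no $\Delta_\gamma$, then \eqref{Eq: Principal} gives
\[
  \sigma_D\leq\|\mathbf u'\|_D\leq\max\Big\{\frac1{r'},\ \max_\gamma\frac{\rho_\gamma}{|z-\gamma|_D^2}\Big\},
  \qquad |z-\gamma|_D\geq\max\{\rho_\gamma,\eta\}.
\]
A zero of $q_\ell$ contributes at most $2^\ell$, and a zero of $B$ at most $1/|z-\gamma|_D$. Every other pole has $\rho_\gamma\leq\eta^2$ and contributes at most $1$. This proves the claim. The first estimate follows, because $|B|_D/|z-\gamma|_D\leq|B|_{r'}/|\gamma|$ when $B(\gamma)=0$.

If $D$ lies in no $\Delta_\gamma$ with $\rho_\gamma\geq2^{-\ell}$, then each of the $O(N^2)$ factors of $q_\ell$ has norm at least $2^{-\ell}/r$ on $D$. The second estimate then follows from $\|\mathbf u\|_D\geq1$ and \eqref{Eq: Radius}. Inside such a disk $\Delta_\gamma$, the nonzero coordinates of $q_\ell\mathbf u$ have no zeros or poles. So the norm is the same as on $D(\gamma,\rho_\gamma)$, which has just been treated.
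\end{proof}

\subsection{An Auxiliary Curve}

Call a quantity \textbf{moderate} if it is at most $2^{LN^{O(1)}}$, and \textbf{negligible} if it is at most $2^{-JL}$ times a moderate quantity. Applied to rational functions, these words refer to their norms on the disks of $\DD$ under consideration, uniformly in the disk. A negligible function has negligible derivative.

By \eqref{Eq: Radius} and \eqref{Eq: Jensen}, the polynomials $x_0,y_0,F_i,G_i,W$ and their reciprocals are moderate. We will also use the convexity of $\log|q|_\rho$ as a function of $\log\rho$, for a polynomial $q$. Since $\log r=O(N)$ and $\log(r/r')=1/N$, it gives
\begin{equation}\label{Eq: Convexity}
  |q|_r\leq2^{H}\ \text{ and }\ |q|_{1/2}\leq2^{H-H'}\quad\Longrightarrow\quad|q|_{r'}\leq2^{H-H'/O(N^2)}
\end{equation}
whenever $H'\geq0$. By (J2) and \eqref{Eq: Close}, this applies to $F-G$ with $H=O(N)$ and $H'=\Lambda$. Hence
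\begin{equation}\label{Eq: Near Surface}
  F/G-1\ \text{ is negligible.}
\end{equation}

\begin{lem}\label{Lem: Auxiliary}
There is a polynomial $P\in k[X_1,\dots,X_m,T_1,T_2]$ of degree $O(d^4)$ with the following property. Let $P_e$ be the rational function $(\partial^eP/\partial T_2^e)(\xi,x,y)$ of $z$. Then $\DD$ is covered by the sets
\[
  \UU_e=\{D\in\DD:|P_e|_D<2^{-JL}|P_{e+1}|_D\},\qquad0\leq e<d .
\]
\end{lem}

\begin{proof}
Consider the $d^2$ linear conditions $(V^lQ)(\xi)=0$, for $0\leq l<d^2$, on a polynomial $Q(X_1,X_2)$ of degree at most $d$ in each variable. There are $(d+1)^2$ unknowns. The entries of the matrix are values at $\xi$ of integer polynomials of degree $O(d^2)$. So Cramer's rule gives a nonzero solution $Q(T_1,T_2)=P(\xi,T_1,T_2)$ with $\deg P=O(d^4)$. Scale $P$ by an element of $k$ so that the largest coefficient of $Q$ has absolute value in $[1/2,1]$.

By (J2), the series $Q(f,g)$ is congruent to $\sum(V^lQ)(\xi)(f-\xi_1)^l/l!$ modulo $z^\Lambda$. It therefore vanishes to order at least $d^2$. In view of \eqref{Eq: Close}, we may apply \eqref{Eq: Convexity} to the polynomial $x_0^dy_0^d\,Q(x,y)$, with $H=O(dN)$ and $H'=d^2$. It follows that
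\[
  |P_0|_D\leq2^{dLN^{O(1)}-d^2/N^3}\qquad\text{for all }D\in\DD .
\]

On the other hand, write $Q=\sum p_l(T_1)T_2^l$. For every $\beta\in\Omega$ we have $|x-\beta|_D\geq\eta|x'|_D$, and $|x-\beta|_D=|\beta|$ if $|\beta|>|x|_D$. So $\max\{1,|\beta|\}/|x-\beta|_D$ is moderate. Factoring a polynomial $p_l$ that has a coefficient of absolute value at least $1/2$, we get $|p_l(x)|_D\geq2^{-dLN^{O(1)}}$. Taylor's formula gives $p_l(x)=\sum_e\binom el(-y)^{e-l}P_e/e!$. Therefore
\[
  \max_{e\leq d}|P_e|_D\geq2^{-dLN^{O(1)}}.
\]
If $D$ were in no $\UU_e$, we would have $|P_0|_D\geq2^{-dJL-dLN^{O(1)}}$. This contradicts the upper bound, since $d=J^2L$.
\end{proof}

The sets $\UU_e$ are open along segments; we discard the empty ones. Apply Proposition~\ref{Prop: Vectors} for $i=1,\dots,n-3$, with a degree bound $O(d^4)$ that is at least $\deg P$. We take $E$ so large that it bounds $1$, the coefficients of $P$, the quantities $|x|_D$, $|y|_D$, $1/|x-a_j|_D$ and $1/|y-a_j|_D$ for $D\in\DD$, and $2^{JL}/|P_{e+1}|_D$ for $D\in\UU_e$. This is possible because a nonzero rational function and its reciprocal are bounded on $\DD$. We obtain vectors $\dot\xi_1,\dots,\dot\xi_{n-3}$ and a constant $M$ with
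\begin{equation}\label{Eq: Loss}
  \log M=O((\log N)^5),\qquad\text{so that }M\leq2^t .
\end{equation}

Let $P_{e,i}$ be the derivative of $\partial^eP/\partial T_2^e$ with respect to the variables $X$ in the direction $\dot\xi_i$, evaluated at $(\xi,x,y)$. Define rational functions of $z$ by
\[
  \Theta_{e,i}=x'P_{e,i}/P_{e+1}\qquad(1\leq i\leq n-3).
\]
By Lagrange interpolation, there is a unique way to define $\Theta_{e,i}$ for the last three indices so that
\begin{equation}\label{Eq: Relations}
  \sum_{i=1}^nv(a_i)\Theta_{e,i}=v(x)y'-v(y)x'\qquad\text{for all polynomials $v$ of degree at most }2 .
\end{equation}
Finally, set
\[
  A_{e,i}=\frac{(x-a_i)(y-a_i)\,w^3}{\Pi(x)}\,\Theta_{e,i}.
\]

\begin{lem}\label{Lem: Local}
The difference $A_{e,i}-A_{e',i}$ is negligible on $\UU_e\cap\UU_{e'}$. Moreover, there is a negligible $\varepsilon$ such that for all $D\in\UU_e$,
\[
  |A_{e,i}|_D\ll M(\sigma_D+\varepsilon),\qquad
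  |A_{e,i}-A_{e,j}|_D\ll M(\sigma_D+\varepsilon)\,\frac{\max\{|G_i|_D,|F_j|_D\}}{\|\Phi\|_D}.
\]
\end{lem}

\begin{proof}
Fix $D\in\DD$. We evaluate everything at a point of $D$ where each of the finitely many rational functions in question attains its Gauss norm.

For $i\leq n-3$, let $(\dot x_i,\dot y_i)$ be the vector at $(x,y)$ given by Proposition~\ref{Prop: Vectors}. Applying that proposition to the linear polynomials $x-a_j$ and $y-a_j$, we see that $(\mathbf e_i,\dot x_i,\dot y_i)$ is $M$-bounded. In particular, $\dot x_i$ is moderate. For the last three indices, define $(\dot x_i,\dot y_i)$ by requiring $\sum v(a_i)(\dot x_i,\dot y_i)=(v(x),v(y))$ whenever $\deg v\leq2$. By \eqref{Eq: Mobius}, all $n$ vectors $(\mathbf e_i,\dot x_i,\dot y_i)$ are then $O(M)$-bounded. Define $A_i$ from these vectors by the formula of Lemma~\ref{Lem: Variation}. It does not depend on $e$.

Let $D\in\UU_e$ and $i\leq n-3$. Write $\dot P_e$ for the derivative of $\partial^eP/\partial T_2^e$ in the direction $(\dot\xi_i,\dot x_i,\dot y_i)$. The chain rule gives
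\[
  P_{e+1}(\dot x_iy'-\dot y_ix')=x'P_{e,i}+\dot x_iP_e'-x'\dot P_e .
\]
Here $|P_e'|\leq2^{-JL}|P_{e+1}|/\eta$, and $|\dot P_e|\leq2^{-JL}M|P_{e+1}|$ by Proposition~\ref{Prop: Vectors}. Hence $\dot x_iy'-\dot y_ix'-\Theta_{e,i}$ is negligible. By \eqref{Eq: Relations}, the same is true for the last three indices. So $A_{e,i}-A_i$ is negligible, which proves the first assertion.

It remains to move the point onto the surface. Put $\chi=F/G$. By \eqref{Eq: Near Surface}, it has an $n$th root $\tau$ with $\tau-1$ negligible, and $\tau'=\tau\chi'/(n\chi)$ is also negligible. Replace $y_j$ by $\tau y_j$ and $y_j'$ by $\tau y_j'+\tau'y_j$, for $j=0,1$. This produces a point of the cone $F=G$ and a tangent vector. It leaves $x,y,x',y'$ unchanged, multiplies every $A_i$ by the unit $\tau^3$, and changes $\sigma$ by a negligible amount. Now apply Lemma~\ref{Lem: Variation}. The errors $A_{e,i}-A_i$ can be absorbed into $\varepsilon$, because $\|\Phi\|/|G_i|$ is moderate.
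\end{proof}

\subsection{Proof of Proposition~\ref{Prop: Descent}}

We use Lemma~\ref{Lem: Gluing} twice, in the following form.

\begin{quote}
$(*)$ Let $u_e$ be rational functions whose differences are negligible on the overlaps $\UU_e\cap\UU_{e'}$, and suppose $|u_e|_D\leq2^{\ell N^{O(1)}}$ for all $D\in\UU_e$. Suppose also that $|u_e|_{r'}\leq\beta$ when $D(0,r')\in\UU_e$, where $|\log\beta|=O(N)$. Then there is a constant $\alpha$ with $|\alpha|\leq\beta$ such that $|u_e-\alpha|_{D_0}$ is tiny when $D_0\in\UU_e$.
\end{quote}
Indeed, since $L=J\ell$, the hypotheses of the lemma hold with $\theta=2^{-L/2}$. The resulting function $\bar u$ is bounded by $\beta$ on $D(0,r')$, and we take $\alpha=\bar u(0)$.

First let $u_e=BA_{e,i}$. Lemmas~\ref{Lem: Shallow} and~\ref{Lem: Local} show that $(*)$ applies. Fix $e$ with $D_0\in\UU_e$. As $B-1$ is tiny on $D_0$, we obtain constants $\alpha_1,\dots,\alpha_n$ such that
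\begin{equation}\label{Eq: Alpha}
  |\alpha_i|\ll2^tM/r',\qquad|A_{e,i}-\alpha_i|_{D_0}\text{ is tiny.}
\end{equation}

By linearity, \eqref{Eq: Relations} remains true when the coefficients of $v$ are functions of $z$. Take $v(T)$ to be $x-T$, then $(x-T)(y-T)$, and then $x'(y-T)-y'(x-T)$. This gives
\begin{equation}\label{Eq: Three}
  \sum_i\frac{A_{e,i}}{y-a_i}=\frac{w^3(y-x)x'}{\Pi(x)},\qquad
  \sum_iA_{e,i}=0,\qquad
  \sum_iA_{e,i}\left(\frac{x'}{x-a_i}-\frac{y'}{y-a_i}\right)=0 .
\end{equation}
On $D_0$, the first identity and (J3) show that
\begin{equation}\label{Eq: Nonzero}
  \max_i|\alpha_i|\gg1 .
\end{equation}
Comparing with \eqref{Eq: Loss} and \eqref{Eq: Alpha}, we get $\log r\leq2t+O(1)=O(N/\log N)$. This proves (1).

Now suppose the jet is free. By Lemma~\ref{Lem: Deletion}, it suffices to derive a contradiction from the assumption $h(\ell_1)>\sqrt N/2$. Under this assumption, $h(\ell)=t\log N$. Write $i\sim j$ if $|\alpha_i-\alpha_j|\leq2^{-t}$. This is an equivalence relation, and we argue according to the number of classes.

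\medskip
\noindent\emph{One class.} The second identity in \eqref{Eq: Three} gives $|\alpha_i|\ll2^{-t}$ for all $i$. This contradicts \eqref{Eq: Nonzero}.

\medskip
\noindent\emph{Two classes.} Let $I$ be one of them. The second identity in \eqref{Eq: Three} shows that there is a constant $\beta$ with $|\alpha_i-\beta\mu_I(i)|\ll2^{-t}$ for all $i$. By \eqref{Eq: Nonzero}, we have $|\beta|\gg1$. The third identity now says that the logarithmic derivative of $\lambda_I(f,g)$ at the origin is $O(2^{-t})$. This contradicts (J4).

\medskip
\noindent\emph{At least three classes.} Let $I,I'$ be two of them. With $\kappa$ as in \eqref{Eq: Integral}, define for every index $e$
\[
  u_e=\frac{\varphi}{x_0\,q_\ell}\;R_{I,I'}(x,y)\prod_{i\not\sim j}\big(B\,(A_{e,i}-A_{e,j})\big)^{n^2\kappa},
\]
where the product is over ordered pairs. All of the factors are moderate on $\UU_e$. So the differences $u_e-u_{e'}$ are negligible on the overlaps, by Lemma~\ref{Lem: Local}.

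To bound $u_e$ on a disk $D\in\UU_e$, put
\[
  \delta=\min_{i\not\sim j}\frac{\max\{|G_i|_D,|F_j|_D\}}{\|\Phi\|_D}.
\]
By \eqref{Eq: Near Surface} we have $|F|_D=|G|_D$, and hence
\[
  |\lambda_I|_D^{1/n}=\prod_{i\in I}\left|\frac{F_i}{G_i}\right|_D=\prod_{j\notin I}\left|\frac{G_j}{F_j}\right|_D .
\]
The definition of $\delta$ shows that in one of these two products, all of the denominators are at least $\delta\|\Phi\|_D$. Therefore $|\lambda_I|_D\ll\delta^{-n^2}$, and the same holds for $I'$. Now \eqref{Eq: Integral} gives $|R_{I,I'}|_D\,\|\Phi/x_0\|_D\ll\delta^{-n^2\kappa}$. By Lemma~\ref{Lem: Local}, this power of $\delta$ is cancelled by the factor of $u_e$ belonging to the pair $(i,j)$ that realizes $\delta$. Since $\varphi\mathbf u=\Phi$, we conclude that
\[
  |u_e|_D\ll\frac{\max\{1,\ M\,|B|_D\,(\sigma_D+\varepsilon)\}^{O(1)}}{\|q_\ell\mathbf u\|_D}.
\]
By Lemma~\ref{Lem: Shallow}, this is at most $2^{\ell N^{O(1)}}$. For $D=D(0,r')$ it is at most $2^{O(t)-h(\ell)}$. So $(*)$ applies, and for $D_0\in\UU_e$ we get
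\[
  |u_e|_{D_0}\leq2^{O(t)-t\log N}.
\]
But on $D_0$ we have $|\varphi/(x_0q_\ell)|\geq1$ and $|B|=1$. Moreover, $|R_{I,I'}|\gg1$ there by (J4), and $|A_{e,i}-A_{e,j}|>2^{-t}$ for $i\not\sim j$ by \eqref{Eq: Alpha}. Thus $|u_e|_{D_0}\geq2^{-O(t)}$. This is a contradiction for large $N$, and the proof is complete. \qed

\section{Proofs of Theorems~A and~B}
\label{Sec: Proofs}

We must first show that a solution of \eqref{Eq: Main} gives rise to jets. For this we use a theorem of Green and Griffiths \cite{GG}, extended to all dimensions by Demailly \cite{De}: \emph{a smooth complex projective surface of general type carries a nonzero global jet differential of some order $s$ and some positive weight $b$.} In local coordinates, such a differential is a polynomial with regular coefficients in the derivatives of the coordinates of orders $1,\dots,s$. It is homogeneous of weight $b$ when a $j$th derivative is given weight $j$. The theorem holds over $k$ as well, since a surface is defined over a finitely generated field and global sections commute with extension of the ground field. The vanishing argument below is standard; see Cherry and Ru \cite{CR}.

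\begin{lem}\label{Lem: ODE}
Let $a\in k^n$ have distinct coordinates, and let $f,g,\psi$ be a meromorphic solution of \eqref{Eq: Main} with $f$ nonconstant. Then there are meromorphic functions $f_1=f$, $f_2=g$, $f_3,\dots,f_m$ and a derivation $V$ of $\ZZ[X_1,\dots,X_m]$ with $VX_1=1$ such that $df_j/df=(VX_j)(f_1,\dots,f_m)$ for all $j$.
\end{lem}

\begin{proof}
The surface $Y_a$ is smooth of degree $n\geq6$, and so it is of general type. Let $\omega$ be a jet differential as above. Its value on any entire curve in $Y_a$ is an entire function, and we claim that this function is zero. Cover $Y_a$ by finitely many affine charts, on each of which $\omega$ is a polynomial in finitely many regular functions and their derivatives. As $Y_a^{\mathrm{an}}$ is compact, each of its points lies in a chart where these functions are bounded by a fixed constant. Apply this to the image of the Gauss point of $D(0,r)$. The inequality $|u^{(j)}|_r\leq|u|_r/r^j$ shows that our entire function has norm $O(r^{-b})$ on $D(0,r)$. So it vanishes.

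On the open set $U=\{x_0y_0F\neq0\}$, the functions $x,y$ are \'etale coordinates. Choose constants $t_1\neq0,t_2,\dots,t_s$ in $k$ such that $\omega$ remains a nonzero polynomial in $y',\dots,y^{(s)}$ after the substitution $x^{(j)}=t_j$. Let $z_0$ be a point where our curve lies in $U$ and $f'(z_0)\neq0$. There is a polynomial $\phi$ with $\phi(0)=z_0$ and $(f\circ\phi)^{(j)}(0)=t_j$ for $1\le j\leq s$. The derivatives of $g\circ\phi$ at $0$ are obtained from the values $(d^jg/df^j)(z_0)$ by an invertible triangular matrix that depends only on the $t_j$.

Since $\omega$ vanishes on the curve reparameterized by $\phi$, and $z_0$ is arbitrary, the functions $d^jg/df^j$ satisfy a nonzero polynomial equation with coefficients regular on $U$. Now $U$ is a finite Galois cover of an open subset of the $(x,y)$-plane. Taking the norm, we obtain a nonzero polynomial relation over $k$ among $f,g,dg/df,\dots,d^sg/df^s$.

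Differentiating a relation of least order, and of least degree in the highest derivative, shows that $f$ and all the $d^jg/df^j$ generate a finitely generated field over $k$. Choose generators that include $f$ and $g$, and adjoin the inverse of a common denominator for their derivatives. The resulting functions satisfy a polynomial system of differential equations over $k$. Adjoining its coefficients as further constant functions, we get a system over $\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Every nonempty open subset of $k^n$ contains a polydisk $\BB_*$ as in Convention~3 such that, for all $k$-points $a$ of $\BB_*$, none of the $R_{I,I'}$ vanishes identically as a function of $(x,y)$. It suffices to find one suitable point $a$ in $\BB_*$.

Enumerate the countably many pairs $(V,c)$, and put $N_s=2^{2^s}$. For fixed $V,c,N$, consider the assertion that conclusions (1) and (2) of Proposition~\ref{Prop: Descent} hold for all jets over $a$ and all of their models of size $N$ and radius at least $2$. Jets and models have a bounded number of coefficients, so this is a first order statement about $a$. Call it $\mathcal P(V,c,N)$.

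Start with a polydisk $\BB_s\subset\BB_*$ of radius $1/N_s$, for some large $s$. Suppose $\BB_s$ has been chosen. For each of the first $s$ pairs $(V,c)$ with $N_0(n,\BB_*,V,c)\leq N_s$, the statement $\mathcal P(V,c,N_s)$ holds at a generic point of $\BB_s$. By Lemma~\ref{Lem: Transfer}, these statements all hold over $k$ throughout some residue class of $\BB_s$. Choose $\BB_{s+1}$ inside this class, with radius $1/N_{s+1}$. As $k$ is complete, the polydisks have a common point $a\in k^n$. By construction, for every pair $(V,c)$ this point satisfies $\mathcal P(V,c,N_s)$ for all sufficiently large $s$.

Suppose that $f,g,\psi$ solve \eqref{Eq: Main} for this $a$, with $f$ nonconstant and $f\neq g$. If $f$ and $g$ are algebraically dependent over $k$, then $k(f,g,\psi)$ is the function field of a curve. There is no nonconstant analytic map from the affine line to a curve of positive genus \cite[Thm.~4.5.1]{Be}, so this field is generated by a single element. Expressing $f,g,\psi$ in terms of it, we get a solution in rational functions with the same two properties. We may therefore assume that either
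\begin{itemize}
\item[(i)] $f,g,\psi$ are rational functions; or
\item[(ii)] $f$ and $g$ are algebraically independent.
\end{itemize}

Let $V$ and $f_1,\dots,f_m$ be given by Lemma~\ref{Lem: ODE}. None of the functions in (J3) vanishes identically. In case (ii), the same is true of the functions in (J4). After translating $z$, we may assume that these functions are finite and nonzero at the origin, and that $\psi$ and the $f_j$ are finite there. After scaling $z$, we may assume that $f,g,\psi$ have no pole in $D(0,1)$. Put $\xi=(f_1(0),\dots,f_m(0))$. For a suitable $c$, the Taylor polynomials of $f,g,\psi$ are jets of every order, and they are free in case (ii).

Choose an entire function $x_0$ with $x_0(0)=1$ such that $\Phi=x_0\cdot(1,f,\psi,\psi g)$ is entire; in case (i), choose a polynomial. Whenever $\|\Phi\|_r\leq2^N$, a Taylor polynomial of $\Phi$ is a model of size $N$ and radius $r$.

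In case (i), we have $\log\|\Phi\|_r=O(\log r)$. So for large $N$ we may take $\log r=\lceil N/\sqrt{\log N}\,\rceil$. This contradicts conclusion (1).

In case (ii), fix a large $s_1$ such that $\mathcal P(V,c,N_s)$ holds for all $s\geq s_1$. Let $r\geq4$ be any element of $|k^\times|$. There is a model of radius $r$ and size $N_s$ for some $s>s_1$. Apply conclusion (2) repeatedly. Since $\sum1/N_s<1$, we arrive at a model of size $N_{s_1}$ and radius at least $r/2$. For large $r$, this contradicts \eqref{Eq: Radius}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $a$ be as in Theorem~B, and let $S=\{a_1,\dots,a_n\}$. Suppose that $f,g$ are nonconstant and $f^*S=g^*S$. Write $f=x_1/x_0$ and $g=y_1/y_0$, where each pair consists of entire functions without a common zero. The entire functions $x_0^n\Pi(f)$ and $y_0^n\Pi(g)$ have the same divisor. A non-Archimedean entire function without zeros is constant, so their quotient is $\gamma^n$ for some $\gamma\in k^\times$. Then \eqref{Eq: Main} holds with $\psi=\gamma y_0/x_0$, and therefore $f=g$. The lower bound is Example~\ref{Ex: Four} below.
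\end{proof}

\section{Examples}
\label{Sec: Examples}

We close by recalling two well-known examples. The first gives the lower bound in Theorem~A. The second shows that the theorem does not hold for all sets, however large $n$ may be.

\begin{example}\label{Ex: Four}
Any set of at most three points is preserved by a nontrivial M\"obius transformation $\tau$. So is any set of four points, because a double transposition leaves the cross-ratio unchanged. The functions $f=z$ and $g=\tau(z)$ then show that the set is not a unique range set.
\end{example}

\begin{example}
Let $n\geq3$, and put
\[
  f=\frac{z^{n-1}-1}{z^n-1},\qquad g=zf .
\]
Then $f^{n-1}(f-1)=g^{n-1}(g-1)$. So no unramified fiber of the polynomial $T^{n-1}(T-1)$ is a unique range set for meromorphic functions.
\end{example}

\begin{thebibliography}{99}

\bibitem{BPR} M.~Baker, S.~Payne and J.~Rabinoff, On the structure of non-Archimedean analytic curves, in \emph{Tropical and Non-Archimedean Geometry}, Contemp. Math. 605, Amer. Math. Soc., 2013, 93--121.

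\bibitem{Be} V.~G.~Berkovich, \emph{Spectral Theory and Analytic Geometry over Non-Archimedean Fields}, Amer. Math. Soc., 1990.

\bibitem{BEH} A.~Boutabaa, A.~Escassut and L.~Haddad, On uniqueness of $p$-adic entire functions, \emph{Indag. Math.} 8 (1997), 145--155.

\bibitem{CM} A.~Chernikov and A.~Mennen, Combinatorial properties of nonarchimedean convex sets, \emph{Pacific J. Math.} 323 (2023).

\bibitem{CR} W.~Cherry and M.~Ru, Rigid analytic Picard theorems, \emph{Amer. J. Math.} 126 (2004), 873--889.

\bibitem{CY} W.~Cherry and C.-C.~Yang, Uniqueness of non-Archimedean entire functions sharing sets of values counting multiplicity, \emph{Proc. Amer. Math. Soc.} 127 (1999), 967--971.

\bibitem{Cl} H.~Clemens, Curves on generic hypersurfaces, \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1986), 629--636.

\bibitem{CTT} A.~Cohen, M.~Temkin and D.~Trushin, Morphisms of Berkovich curves and the different function, \emph{Adv. Math.} 303 (2016), 800--858.

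\bibitem{De} J.-P.~Demailly, Holomorphic Morse inequalities and the Green--Griffiths--Lang conjecture, \emph{Pure Appl. Math. Q.} 7 (2011), 1165--1207.

\bibitem{Ein} L.~Ein, Subvarieties of generic complete intersections, \emph{Invent. Math.} 94 (1988), 163--169.

\bibitem{Es} A.~Escassut, \emph{Value Distribution in $p$-adic Analysis}, World Scientific, 2015.

\bibitem{Fa} X.~Faber, Topology and geometry of the Berkovich ramification locus for rational functions, II, \emph{Math. Ann.} 356 (2013), 819--844.

\bibitem{FR} G.~Frank and M.~Reinders, A unique range set for meromorphic functions with 11 elements, \emph{Complex Variables Theory Appl.} 37 (1998), 185--193.

\bibitem{FvdP} J.~Fresnel and M.~van der Put, \emph{Rigid Analytic Geometry and its Applications}, Birkh\"auser, 2004.

\bibitem{GG} M.~Green and P.~Griffiths, Two applications of algebraic geometry to entire holomorphic mappings, in \emph{The Chern Symposium 1979}, Springer, 1980, 41--74.

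\bibitem{GY} F.~Gross and C.-C.~Yang, On preimage and range sets of meromorphic functions, \emph{Proc. Japan Acad. Ser. A} 58 (1982), 17--20.

\bibitem{HY} P.-C.~Hu and C.-C.~Yang, A unique range set of $p$-adic meromorphic functions with 10 elements, \emph{Acta Math. Vietnam.} 24 (1999), 95--108.

\bibitem{HYbook} P.-C.~Hu and C.-C.~Yang, \emph{Meromorphic Functions over Non-Archimedean Fields}, Kluwer, 2000.

\bibitem{Robert} A.~M.~Robert, \emph{A Course in $p$-adic Analysis}, Springer, 2000.

\bibitem{Rob} A.~Robinson, \emph{Complete Theories}, North-Holland, 1956.

\bibitem{Vo} C.~Voisin, On a conjecture of Clemens on rational curves on hypersurfaces, \emph{J. Differential Geom.} 44 (1996), 200--213.

\bibitem{We} V.~Weispfenning, Quantifier elimination and decision procedures for valued fields, in \emph{Models and Sets}, Lecture Notes in Math. 1103, Springer, 1984, 419--472.

\bibitem{Xu} G.~Xu, Subvarieties of general hypersurfaces in projective space, \emph{J. Differential Geom.} 39 (1994), 139--172.

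\end{thebibliography}

\end{document}
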